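\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\CBr}{\mathsf{CBr}}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Tpoly}{T_{\rm poly}}
\newcommand{\Dpoly}{D_{\rm poly}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}{Definition}

\begin{document}

\title{BV Formality from functions and vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Campos's Batalin--Vilkovisky (BV)
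Formality Theorem for oriented manifolds. The multivector fields have a
resolution generated in weights at most one, and a parity argument shows that
the same resolution maps to the multidifferential operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To a manifold $M$ one attaches two shifted differential graded Lie algebras,
the multivector fields $\Tpoly(M)$ and the multidifferential operators
$\Dpoly(M)$. The Hochschild--Kostant--Rosenberg (HKR) Theorem identifies the
first with the cohomology of the second, and M.~Kontsevich \cite{Kontsevich}
promoted this identification to an $L_\infty$ quasi-isomorphism. D.~Tamarkin
\cite{Tamarkin} proved a formality theorem that also takes the products into
account, and T.~Willwacher \cite{Willwacher} extended Kontsevich's own morphism
to homotopy Braces algebras.

A volume form gives further structure on both sides. The divergence makes
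$\Tpoly(M)$ a BV algebra, and integration by parts makes $\Dpoly(M)$ an algebra
over the Cyclic Braces operad $\CBr$. In \cite{Campos}, R.~Campos lifts the BV
structure of $\Tpoly(M)$ to an action of a resolution $\CBr_\infty$ of $\CBr$,
and extends Kontsevich's morphism to a $\CBr_\infty$ quasi-isomorphism. For
$\R^d$ his proof uses integrals over compactified spaces of framed points,
graph operads and operadic torsors. The passage to $M$ uses formal geometry
and a theory of twisted operadic bimodules.

The proof given here uses none of these, and works on $M$ directly. We first
compare $\Dpoly(M)$ with the \emph{strict} BV algebra $\Tpoly(M)$.

\begin{theorem}\label{thm:strict}
There is a quasi-isomorphism of operads $\varphi\colon\CBr_\infty\to\BV$ such
that, for every manifold $M$ with a volume form, the HKR isomorphism is induced
by a $\CBr_\infty$ quasi-isomorphism $\varphi^*\Tpoly(M)\to\Dpoly(M)$.
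\end{theorem}

The idea is that functions and vector fields are literally the cocycles of
$\Dpoly(M)$ in degrees $0$ and $1$. Give a $p$-vector field weight $p$. In
Section~\ref{sec:resolution} we build a quasi-free resolution $R\to\Tpoly(M)$
whose generators have weight at most $1$, so that their images can also be
read in $\Dpoly(M)$. The failure of the resulting map $R\to\Dpoly(M)$ to commute
with the differential on a generator is a function. This function is odd under
the involution of $\Dpoly(M)$ that reverses the order of the arguments, so it
vanishes.

In Section~\ref{sec:extension} we prescribe the $L_\infty$ part of the morphism.

\begin{theorem}\label{thm:extension}
Let $M$ be an oriented manifold with a chosen volume form. Let
$U\colon\Tpoly(M)\to\Dpoly(M)$ be Kontsevich's Formality morphism, or any other
$L_\infty$ morphism inducing the HKR isomorphism. The BV structure of $\Tpoly(M)$
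lifts to a $\CBr_\infty$ structure such that:
\begin{enumerate}
\item its $L_\infty$ part is the Schouten--Nijenhuis Lie algebra;
\item $U$ extends to a $\CBr_\infty$ quasi-isomorphism $\Tpoly(M)\to\Dpoly(M)$;
\item it is isomorphic to $\varphi^*\Tpoly(M)$ by a $\CBr_\infty$ morphism whose
linear term is the identity.
\end{enumerate}
\end{theorem}

Parts (1) and (2) give Theorems 1 and 2 of \cite{Campos}. As in that paper,
the lift may have higher operations and is constructed together with the
morphism. Part (3) shows that it is equivalent to the strict structure. We do
not recover Campos's integral formulas, and we do not claim that the lift equals
his or equals $\varphi^*\Tpoly(M)$.

Besides standard homotopical algebra and the morphism $U$, which is part of the
statement, we quote two results. One is the HKR Theorem. The other is the
formality of the operad $\CBr$, due to B.~Ward \cite{Ward}, which predates
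\cite{Campos} and does not involve multidifferential operators. It rests on
the formality of the framed little discs, as Tamarkin's approach rests on that
of the little discs. The construction in parts (1) and (2) does not use it.

\subsection{Acknowledgment of sources}
The closest earlier arguments concern Gerstenhaber algebras. The use of a
resolution built from functions and vector fields to avoid formal geometry is
due to Dolgushev, Tamarkin and Tsygan \cite{DTT}. The use of the reversal
involution is due to Pridham \cite{Pridham}. He shows by obstruction theory, for
a general operad, that such an involution forces formality when there is a
resolution generated in weights at most $1$ \cite[\S1.1]{Pridham}, and he treats
Gerstenhaber algebras by Koszul duality. Lemma~\ref{lem:agree} is a direct form
of his criterion. Extracting weights from a lift of the grading is Sullivan's
method, in the form given by Petersen \cite{Petersen}.

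What we add is the existence of the required resolution for BV algebras. It is
reduced to a statement about commutative algebras
(Proposition~\ref{prop:commutative}), so that neither Koszul duality nor a
deformation complex is needed.

\subsection{Notation and conventions}
The ground field is $\R$ and differentials have degree $+1$. Operads are
differential graded (dg) and zero in arity $0$, so algebras need not have units.
We use the model structure on operads whose fibrations are the surjections and
whose weak equivalences are the quasi-isomorphisms \cite{Hinich}. For
$\CBr_\infty$ we take the bar-cobar resolution $\Omega B(\CBr)$, which is
cofibrant. Its infinity morphisms are recalled in the Appendix.

We fix $M$ and a volume form $\vol$, and write $T=\Tpoly(M)$, $D=\Dpoly(M)$,
$A=C^\infty(M)$ and $L=\Gamma(M,T_M)$.

\section{Preliminaries}

\subsection{BV algebras}
A BV algebra is a graded commutative algebra with a square-zero operator
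$\Delta$ of degree $-1$ whose failure to be a derivation is a Gerstenhaber
bracket. The operad $\BV$ is generated by the product and $\Delta$, which span
$\BV(2)^0$ and $\BV(1)^{-1}$. As a commutative algebra, the free BV algebra on a
graded space $V$ is again free \cite{Getzler,GTV}:
\begin{equation}\label{eq:freeBV}
\BV(V)=\Com\bigl(\Lie\{1\}(V\oplus\Delta V)\bigr).
\end{equation}
Here $\Lie\{1\}$ governs Lie brackets of degree $-1$.

\subsection{Multivector fields}
The $A$-module $L$ is finitely generated and projective, and
$T^p=\bigwedge^p_AL$. The wedge product and the divergence $\dv$ of $\vol$ make
$T$ a BV algebra, with the Schouten--Nijenhuis bracket.

\subsection{Multidifferential operators}
The space $D^p$ consists of the multidifferential operators $A^{\otimes p}\to A$
that are normalized, that is, vanish when an argument is constant. This is the
complex on which $\CBr$ acts, and we regard Kontsevich's morphism as taking
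values in it, as in \cite{Willwacher}. The differential is the Hochschild
differential. It is zero on $D^0=A$, and its kernel in $D^1$ is $L$. Thus
\begin{equation}\label{eq:low}
T^{\le1}=A\oplus L[-1]\ \text{ is the space of cocycles of $D$ of degree}\le1,
\end{equation}
and it contains no non-zero coboundary. The HKR Theorem
\cite[\S4.6.1]{Kontsevich} says that this inclusion extends to an isomorphism of
algebras $T\cong H(D)$, which we treat as an identification.

For operators $x,y$ with $p$ and $q$ arguments, not necessarily normalized, let
$x\circ_iy$ be $(-1)^{(i-1)(q-1)}$ times the insertion of $y$ in the $i$-th
argument of $x$. Define the rotation $tx$ by requiring
\[
\int a_0\,(tx)(a_1,\dots,a_p)\vol=(-1)^p\int a_p\,x(a_0,\dots,a_{p-1})\vol
\]
for compactly supported $a_j$. Let $\mu$ be the product of $A$ and $\one$ its
unit. Put
\[
(\rho_0x)(a_1,\dots,a_p)=(-1)^{(p-1)(p-2)/2}\,x(a_p,\dots,a_1).
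\]
Then
\begin{equation}\label{eq:reversal}
\begin{gathered}
\rho_0(x\circ_iy)=\rho_0x\circ_{p+1-i}\rho_0y,\\
\rho_0t=t^{-1}\rho_0,\qquad\rho_0\mu=\mu,\qquad\rho_0\one=-\one.
\end{gathered}
\end{equation}
The first identity follows from $\binom{a+b}2=\binom a2+\binom b2+ab$ with
$a=p-1$ and $b=q-1$. The second is the dihedral relation, and the third is the
commutativity of $A$. The involution $\rho=-\rho_0$ of $D$ acts by $+1$ on $A$
and by $-1$ on $L$.

\section{The Cyclic Braces operad}

\subsection{The operad and its action}
We recall the operad and the action that appear in the statements
\cite{Campos,Ward,WardMC}. Ward denotes this operad by $\mathcal{TS}_\infty$; his
white vertices, black vertices and spines are the external vertices, internal
vertices and marks below.

The space $\CBr(n)$ has a basis of planar rooted trees with $n$ labeled
\emph{external} vertices and some unlabeled \emph{internal} vertices. An internal
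vertex has at least two children. An external vertex carries a mark, which lies
on one of its edges (the root counts as an edge) or in one of the angles between
them. Non-root edges and marked angles have degree $-1$, and internal vertices
have degree $2$.

A tree stands for an expression in variables $x_1,\dots,x_n$, built from
$\circ_i$, $t$, $\mu$ and $\one$. View an operator with $p$ arguments as having
$p+1$ cyclically ordered slots, slot $0$ being the output. Place $\mu$ at each
internal vertex. Place $x_j$ at the vertex $j$ with its slot $0$ on the mark,
and fill that slot with $\one$ if the mark is in an angle. Sum over the planar
ways of attaching the edges to slots, and read the output at the root.

Composition in $\CBr$ is substitution of expressions, and the differential is
the commutator with $[\mu,-]$. The results are expanded in trees formally,
treating $\mu=\sum_{k\ge2}\mu_k$ as a cyclic unital $A_\infty$ structure. The rules
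are the graded associativity of the $\circ_i$ and the following, where $x,y$
have $p,q$ arguments and $|\cdot|$ is the degree shifted by one:
\begin{enumerate}
\item[(a)] $t^{p+1}x=x$, \ $t(x\circ_iy)=tx\circ_{i-1}y$ for $i\ge2$, and
$t(x\circ_1y)=-(-1)^{|x||y|}\,ty\circ_qtx$ for $q\ge1$;
\item[(b)] $t\mu=\mu$ and $\sum_i\mu\circ_i\mu=0$;
\item[(c)] $\mu_2\circ_1\one=\id=-\mu_2\circ_2\one$, while
$\mu_k\circ_i\one=0$ for $k\ge3$ and $x_j\circ_i\one=0$.
\end{enumerate}
The action on $D$ evaluates the expressions, with $\mu_2$ the product and
$\mu_k=0$ for $k\ge3$. The Gerstenhaber bracket is a sum of two trees, and this
defines a morphism $\Lie\{1\}\to\CBr$.

Each $\CBr(n)$ is finite dimensional and lies in degrees $\le0$. Moreover
$\CBr(1)=\R\id\oplus\,\R\Delta$, where $\Delta$ is the one-vertex tree with a
marked angle. In particular $\CBr$ is augmented. For $X\in L$ we have
$\int a\,\Delta X\vol=\pm\int X(a)\vol$, so we may choose the sign of $\Delta$
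such that $\Delta X=\dv X$.

\begin{theorem}[{Ward \cite[Theorem C]{Ward}}]\label{thm:ward}
The operad $\CBr$ is connected to $\BV$ by a zig-zag of quasi-isomorphisms.
\end{theorem}

Ward shows that $\CBr$ is a chain model for the framed little discs, whose
formality is proved in \cite{GS,Severa}. Rescaling the two generators if
necessary, we identify $H(\CBr)$ with $\BV$ so that they are represented by the
cup product and by $\Delta$.

The BV structure induced on $H(D)=T$ is then the usual one. Indeed, $\Delta$ and
$\dv$ agree on $T^{\le1}$, so their brackets agree on $L\times A$. By the Jacobi
identity they agree on $L\times L$, and by the Leibniz rule everywhere. Hence
$\Delta-\dv$ is a derivation that vanishes on generators.

\subsection{The mirror involution}

\begin{lemma}\label{lem:mirror}
The operad $\CBr$ has an involution $r$, independent of $M$, such that
\begin{equation}\label{eq:equivariance}
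\rho\bigl(\Gamma(x_1,\dots,x_n)\bigr)=(r\Gamma)(\rho x_1,\dots,\rho x_n)
\qquad(\Gamma\in\CBr(n),\ x_j\in D).
\end{equation}
It acts on $H^k(\CBr)$ by $(-1)^k$.
\end{lemma}

\begin{proof}
In an expression, replace each $x\circ_iy$ by $x\circ_{p+1-i}y$, replace $t$ by
$t^{-1}$ and $\one$ by $-\one$, and keep $\mu$ and the variables. This turns a
tree into its mirror image, up to sign. It preserves $[\mu,-]$, associativity
and the rules (a)--(c): the identities in (a) become the same identities solved
for $t^{-1}$, and the two unit identities for $\mu_2$ are exchanged. It
therefore defines an involution $r_0$ of the dg operad $\CBr$. By
\eqref{eq:reversal}, the pair $(\rho_0,r_0)$ satisfies \eqref{eq:equivariance}.
So does $(\rho,r)$, where $r=(-1)^{n-1}r_0$ in arity $n$.

On cohomology, $r$ multiplies each of the two generators by a scalar. Take
$M=\R$ and apply \eqref{eq:equivariance} to the product of two functions and to
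the divergence of a vector field. The scalars are $+1$ for the product and $-1$
for $\Delta$, which proves the last claim.
\end{proof}

\subsection{A weighted model}

\begin{defi}
A \emph{weighted} complex is a direct sum of complexes
$X=\bigoplus_{w\in\mathbb Z}X_w$. In a weighted operad or algebra the structure
maps add weights. Morphisms preserve weights, and weights play no role in
signs. An element of weight $w$ and degree $k$ has \emph{height} $w-k$.
\end{defi}

The differential lowers the height by one. We place $\Com$, $\BV$ and $T$ in
height $0$, so that their weight is their degree.

\begin{proposition}\label{prop:weights}
There are a weighted operad $\cE$ and a surjective quasi-isomorphism of operads
$\psi\colon\cE\to\CBr$ such that $\cE$ lies in heights $\ge0$, its cohomology lies
in height $0$, and $r\psi=(-1)^w\psi$ on $\cE_w$.
\end{proposition}

\begin{proof}
Let $\cQ=\Omega B(\CBr)$, on which $r$ acts by functoriality. It is finite
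dimensional in each arity and degree. Indeed, an element of $\cQ(n)^{-k}$ is a
combination of trees labeled by the augmentation ideal of $\CBr$ and cut into
subtrees, with at most $k$ unary vertices and at most $n-1$ others.

Since $\cQ$ is cofibrant, Theorem~\ref{thm:ward} gives a quasi-isomorphism
$\chi\colon\cQ\to\BV$, necessarily surjective. Let $\nu$ be the derivation of
$\BV$ that multiplies by the degree. With $\varepsilon$ of degree $0$ and
$\varepsilon^2=0$, lift the operad morphism $q\mapsto q+\varepsilon\nu\chi(q)$
along the surjective quasi-isomorphism
\[
\id\oplus\chi\colon\cQ\oplus\varepsilon\cQ\longrightarrow\cQ\oplus\varepsilon\BV.
\]
The lift is $q\mapsto q+\varepsilon\theta(q)$, where $\theta$ is a derivation of
$\cQ$ that commutes with $d$ and acts on $H^k(\cQ)$ by $k$. Replacing $\theta$ by
$\frac12(\theta+r\theta r)$, we may assume that it commutes with $r$. Put
\[
\cQ_w=\{q\in\cQ:\ rq=(-1)^wq,\ \ (\theta-w)^Nq=0\text{ for }N\gg0\}.
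\]
Composition adds the indices $w$. Taking generalized eigenspaces is exact in
finite dimensions, so Lemma~\ref{lem:mirror} gives $H(\cQ_w)=H^w(\cQ)$. Let
$\cE'_w\subset\cQ_w$ consist of everything in degrees $<w$ and the cocycles in
degree $w$. The suboperad $\cE'=\bigoplus_w\cE'_w$, with its projection to $\CBr$,
has all the required properties except perhaps surjectivity.

For each eigenspace $W$ of $r$ in each $\CBr(n)^k$, choose $w>k$ such that the
eigenvalue is $(-1)^w$. Freely adjoin to $\cE'$ the contractible complex of
$\mathbb S_n$-modules $W\oplus dW$ in weight $w$, mapped to $\CBr$ in the
tautological way. In characteristic zero this does not change the cohomology.
The result is $\cE$.
\end{proof}

Sending an element $e$ of height $0$ to the class of $\psi(e)$, and positive
heights to zero, defines a surjective quasi-isomorphism of weighted operads
\[
\pi\colon\cE\to\BV.
\]
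From now on $T$ is a weighted $\cE$-algebra through $\pi$, and $D$ is an
$\cE$-algebra, without weights, through $\psi$.

\section{A common resolution}\label{sec:resolution}

\subsection{Algebras generated in weights at most one}
In this subsection $\cP$ is $\Com$ or $\cE$.

\begin{defi}
A weighted $\cP$-algebra is \emph{$1$-free} if, forgetting the differential, it
is free on homogeneous generators of weight $\le1$ and height $\ge0$. A morphism
of weighted algebras is \emph{$1$-acyclic} if it is a surjective
quasi-isomorphism in every weight $\le1$.
\end{defi}

Negative weights are allowed. Since heights are non-negative, the differential
of a generator involves only generators of smaller height.

\begin{lemma}\label{lem:cells}\leavevmode
\begin{enumerate}
\item There is a $1$-acyclic morphism $f\colon R\to T$ with $R$ a $1$-free
$\cP$-algebra. For $\cP=\Com$ the generators can be taken in weights $0$ and $1$.
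\item A morphism out of a $1$-free algebra lifts along any $1$-acyclic morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start with $\cP(T^{\le1})\to T$. For $s=0,1,2,\dots$ in turn, take a
homogeneous basis of the cocycles of height $s$ and weight $\le1$ in the kernel.
For each basis element $z$ adjoin a generator $x$ with $dx=z$ and $f(x)=0$. The
new generators have height $s+1$, so nothing changes in heights $\le s$. In the
union, the kernel is acyclic in weights $\le1$. For $\cP=\Com$ no negative weight
ever occurs.

(2) Define the lift $\ell$ on generators $x$ by induction on the height. Choose a
preimage $y$ of the image of $x$. Then $\ell(dx)-dy$ is a cocycle of weight
$\le1$ in the kernel, so it equals $dz$ with $z$ in the kernel. Put
$\ell(x)=y+z$.
\end{proof}

\subsection{The commutative case}
The main point is that the weights $\ge2$ need no generators of their own.

\begin{proposition}\label{prop:commutative}
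If $R$ is a $1$-free commutative algebra, every $1$-acyclic morphism
$f\colon R\to T$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Suppose first that the generators have weights $0$ and $1$. Adjoin units to form
$K=\R\oplus R_0$ and $A_+=\R\oplus A$. Then $K\to A_+$ is a quasi-isomorphism, the
$K$-module $N=R_1$ is semifree (filter its generators by height), and
\[
R_w=(N^{\otimes_Kw})_{\mathbb S_w}\qquad(w\ge1).
\]
For any semifree $K$-module $P$, the map $P\to A_+\otimes_KP$ is a
quasi-isomorphism. Hence $\bar N=A_+\otimes_KN$ is a free resolution of $L[-1]$
over $A_+$. Since $A_+\cong\R\times A$, the module $L$ is projective over $A_+$,
so $\bar N\to L[-1]$ is a homotopy equivalence. Tensor powers of $N$ are semifree
as well, so both maps
\[
N^{\otimes_Kw}\longrightarrow\bar N^{\otimes_{A_+}w}\longrightarrow
L[-1]^{\otimes_Aw}
\]
are quasi-isomorphisms. Taking $\mathbb S_w$-coinvariants shows that
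$R_w\to T^w[-w]$ is one too.

In general, Lemma~\ref{lem:cells}(1) and the case just treated give a
quasi-isomorphism $R'\to T$ with $R'$ a $1$-free algebra. Lift it along $f$ to
$a\colon R'\to R$. Freely adjoin pairs of generators $x,dx$ to $R'$ to make $a$
surjective; this does not change the cohomology of $R'$. Now $fa$ is a
quasi-isomorphism and $f$ is $1$-acyclic, so $a$ is $1$-acyclic. As $R$ is
$1$-free, $a$ has a section by Lemma~\ref{lem:cells}(2). Thus $H(a)$ is
surjective in \emph{all} weights. Since $H(f)H(a)$ is bijective, so is $H(f)$.
\end{proof}

\subsection{A zig-zag of algebras}
Using Lemma~\ref{lem:cells}(1), fix a $1$-free $\cE$-algebra $R=(\cE(V),d)$ and a
$1$-acyclic morphism $f\colon R\to T$.

\begin{lemma}\label{lem:resolution}
The map $f$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Since $\cE$ acts on $T$ through $\pi$, the map $f$ factors as
\[
R=(\cE(V),d)\longrightarrow\bar R=(\BV(V),d)\longrightarrow T.
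\]
Filter $R$ and $\bar R$ by the total height of the factors from $V$. The part of
$d$ that acts on those factors lowers this number. On the associated graded
complexes the first map is therefore
$\bigoplus_n\pi\otimes_{\mathbb S_n}\id_{V^{\otimes n}}$, with zero differential on
$V$, and this is a quasi-isomorphism. The filtrations are exhaustive and bounded
below, so $R\to\bar R$ is a quasi-isomorphism. In particular $\bar R\to T$ is
$1$-acyclic.

By \eqref{eq:freeBV}, the commutative algebra $\bar R$ is freely generated by
$\Lie\{1\}(V\oplus\Delta V)$. The letters have weight $\le1$ and the bracket has
weight $-1$, so a Lie word in $k$ letters has weight at most $k-(k-1)=1$. Thus
$\bar R$ is $1$-free as a commutative algebra, and
Proposition~\ref{prop:commutative} applies.
\end{proof}

By \eqref{eq:low} we have $f(V)\subset T^{\le1}\subset D$. Let $g\colon R\to D$ be
the morphism of graded $\cE$-algebras that agrees with $f$ on $V$.

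\begin{lemma}\label{lem:agree}
The maps $g$ and $f$ agree on $R_w$ for all $w\le1$.
\end{lemma}

\begin{proof}
Consider $y=e(v_1,\dots,v_n)$ of weight $w\le1$, with $e\in\cE(n)$ and $v_j\in V$
homogeneous. Then
\[
f(y)=\pi(e)(fv_1,\dots,fv_n),\qquad g(y)=\psi(e)(fv_1,\dots,fv_n).
\]
Both vanish if some $v_j$ has positive height, so assume that all $v_j$ have
height $0$. Let $s$ be the height of $e$, so that $y$ has degree $w-s$.

If $s=0$, then $\psi(e)$ is a cocycle representing $\pi(e)$. So $g(y)$ is a
cocycle of degree $\le1$ representing $f(y)$, and $g(y)=f(y)$ by \eqref{eq:low}.

If $s>0$, then $f(y)=0$. Since $D$ has no negative degrees, also $g(y)=0$ unless
$w=s=1$. In that case $g(y)\in D^0$, so $\rho g(y)=g(y)$. On the other hand, $r$
acts on $\psi(e)$, and $\rho$ on each $fv_j$, by the parity of the weight. By
\eqref{eq:equivariance} we get $\rho g(y)=(-1)^wg(y)=-g(y)$. Hence $g(y)=0$.
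\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
For a generator $v$, the element $dv$ has weight $\le1$ and $g(v)$ is a cocycle.
Lemma~\ref{lem:agree} gives $g(dv)=f(dv)=0=dg(v)$, so $g$ is a chain map. The
algebra morphism $H(g)H(f)^{-1}\colon T\to H(D)=T$ is the identity on $T^{\le1}$,
which generates $T$. It is therefore the identity, and we have
quasi-isomorphisms of $\cE$-algebras
\begin{equation}\label{eq:zigzag}
T\xleftarrow{\ f\ }R\xrightarrow{\ g\ }D.
\end{equation}

Lift the projection $\CBr_\infty\to\CBr$ along $\psi$ to
$j\colon\CBr_\infty\to\cE$, and put $\varphi=\pi j$. This quasi-isomorphism does
not depend on $M$. Through $j$, diagram \eqref{eq:zigzag} is a zig-zag of
$\CBr_\infty$ algebras from $\varphi^*T$ to $D$ with its given structure.

Since $f$ is a surjective quasi-isomorphism, there is a contraction $(i,f,h)$ of
$R$ onto $T$. Apply the transfer formulas \eqref{eq:transfer}. As $fh=0$, the
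composite of $I$ with the strict morphism $f$ is the identity of $\cC(T)$. So
the transferred structure is $\varphi^*T$, and $gI\colon\varphi^*T\to D$ is the
required morphism.
\end{proof}

\begin{remark}
Any cofibrant resolution of $\CBr$ lifts along $\psi$, and any cofibrant
resolution of $\BV$ lifts along $\pi$. So \eqref{eq:zigzag} gives formality over
each of them, including the Koszul resolution and the minimal model of $\BV$.
\end{remark}

\section{Extending Kontsevich's morphism}\label{sec:extension}

We change coordinates on $D$ so that $U$ becomes a strict inclusion, and then
transfer. The notation is that of the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
The linear term of $U$ is injective, and we use it to regard $T$ as a subcomplex
of $D$. Then $\cC_0(T)\subset\cC(D)$. Choose a linear map $G\colon\cC(D)\to D$ of
degree $0$ that is the identity on $D$ and equals $U$ on $\cC_0(T)$. The two
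conditions agree on the intersection $T$. The coalgebra automorphism $\widehat G$
restricts to $\widehat U$ on $\cC_0(T)$.

Let $\delta$ be the codifferential of $D$ and put
$\delta'=\widehat G^{-1}\delta\widehat G$. This defines a $\CBr_\infty$ algebra $D'$,
with the same underlying complex and with structure map $m'$, and
$G\colon D'\to D$ is a $\CBr_\infty$ isomorphism. Let $\delta_S$ be the
Schouten--Nijenhuis codifferential on $\cC_0(T)$. For $z\in\cC_0(T)$ we have
\[
\widehat G\delta'z=\delta\widehat Uz=\widehat U\delta_Sz=\widehat G\delta_Sz.
\]
So $\delta'=\delta_S$ on $\cC_0(T)$. In particular $m'(\cC_0(T))\subset T$.

Choose a contraction $(i,p,h)$ of $D'$ onto $T$ with $i$ the inclusion. Transfer
gives a $\CBr_\infty$ algebra $T'$ on the space $T$ and a quasi-isomorphism
$I\colon T'\to D'$. We claim that $I$ vanishes on $\bar\cC_0(T)$. Let
$z\in\bar\cC_0(T)$ and assume the claim for elements with fewer vertices. Then
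$m'\widehat Iz=m'z$ lies in $T$, where $h$ is zero, so $Iz=0$ by
\eqref{eq:transfer}. The same formulas show that the structure map of $T'$ sends
$z$ to $m'z$. This proves (1). The composite $\widehat G\widehat I\colon T'\to D$ is
a quasi-isomorphism that restricts to $\widehat U$ on $\cC_0(T)$, which proves (2).
It induces the identity of $T=H(D)$, so the structure of $T'$ lifts the wedge
product and the divergence.

Finally, take a $\CBr_\infty$ morphism $D\to T'$ inducing the inverse map on
cohomology, and compose it with the morphism of Theorem~\ref{thm:strict}. The
composite $\varphi^*T\to T'$ has the identity as its linear term, because $T$ has
zero differential. This proves (3).
\end{proof}

\appendix

\section{Homotopy transfer}

We collect the standard facts about infinity morphisms that are used above. See
\cite[Chapter~10]{LV}, and \cite{HLV} for arbitrary conilpotent dg cooperads.

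Let $\cC=B(\CBr)$, so that $\CBr_\infty=\Omega\cC$. For a complex $X$ write
\[
\cC(X)=\bigoplus_n\cC(n)\otimes_{\mathbb S_n}X^{\otimes n}=X\oplus\bar\cC(X),
\]
where $\bar\cC$ is spanned by the trees of the bar construction with at least one
vertex. A $\CBr_\infty$ structure on $X$ is a codifferential on the
$\cC$-coalgebra $\cC(X)$ that extends the differential of $X$. It is determined by
its \emph{structure map} $m\colon\bar\cC(X)\to X$, which we extend by zero on $X$.

A linear map $F\colon\cC(X)\to Y$ of degree $0$ determines a coalgebra morphism
$\widehat F\colon\cC(X)\to\cC(Y)$. The latter is invertible if the \emph{linear
term} $F|_X$ is. We call $F$ a $\CBr_\infty$ morphism if $\widehat F$ commutes with
the codifferentials, and a quasi-isomorphism if in addition its linear term is
one. The linear term of a $\CBr_\infty$ morphism respects the induced operations
on cohomology. In the language of \cite{Campos}, these morphisms are the
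representations of the quasi-free bimodule resolution
$\Omega\cC\circ\cC\circ\Omega\cC$.

The morphism $\Lie\{1\}\to\CBr$ embeds the cooperad $\cC_0=\Lie\{1\}^\vee$ in $\cC$,
as sums of binary trees labeled by the bracket. The \emph{$L_\infty$ part} of a
structure or of a morphism is its restriction to $\cC_0(X)$.

A \emph{contraction} of $X$ onto a complex $H$ with zero differential consists of
chain maps $i\colon H\to X$ and $p\colon X\to H$, and a homotopy $h$, such that
\[
pi=\id,\qquad ip-\id=dh+hd,\qquad hi=0,\quad ph=0,\quad h^2=0.
\]
Over a field, any quasi-isomorphism $H\to X$ or $X\to H$ is part of a contraction.
Let $X$ be a $\CBr_\infty$ algebra with structure map $m$. The Homotopy Transfer
Theorem (\cite[\S10.3]{LV}, \cite[Theorem~4.14]{HLV}) states that the formulas
\begin{equation}\label{eq:transfer}
I|_H=i,\qquad I|_{\bar\cC(H)}=h\,m\,\widehat I,\qquad m_H=p\,m\,\widehat I
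\end{equation}
define a $\CBr_\infty$ structure $m_H$ on $H$ and a $\CBr_\infty$ quasi-isomorphism
$I\colon H\to X$. These are the usual sums over trees, written as a recursion on
the number of vertices. Moreover, for every $\CBr_\infty$ quasi-isomorphism there
is one in the opposite direction that induces the inverse map on cohomology
\cite[Theorem~4.18]{HLV}.

\end{document}
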